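\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\renewcommand{\mod}{\operatorname{mod}}
\renewcommand{\top}{\operatorname{top}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\rann}{rann}
\DeclareMathOperator{\lann}{lann}
\DeclareMathOperator{\pdim}{pdim}
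\DeclareMathOperator{\gldim}{gldim}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\pa}[2]{#1{\rightsquigarrow}#2}

\title{Higher hereditary and higher cluster tilting conditions for monomial algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the $d$-hereditary monomial algebras for every $d\ge 3$. The connected ones are exactly the $d$-representation-finite Nakayama algebras, so none of them is $d$-representation-infinite. In this range, this completes a classification begun by Sand{\o}y and Thibault. More generally, we prove that a monomial algebra with a $d\ZZ$-cluster tilting subcategory is a Nakayama algebra when $d\ge3$. Hence the list of Herschend, Kvamme and Vaso contains all connected monomial algebras with such a subcategory.

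We also treat arbitrary $d$-cluster tilting subcategories for $d\ge 3$. Over a monomial algebra, such a subcategory has finitely many indecomposable objects and forces the quiver to be biserial. For acyclic quivers, we show that it is unique and give a finite criterion for its existence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Higher Auslander-Reiten theory, introduced by Iyama \cite{I07}, studies an algebra $A$ through a $d$-cluster tilting subcategory of $\mod A$. The role of the hereditary algebras is taken over by the $d$-hereditary algebras of Herschend, Iyama and Oppermann \cite{HIO14}. These come in two kinds, $d$-representation-finite and $d$-representation-infinite. For algebras of global dimension greater than $d$, Iyama and Jasso \cite{IJ17} singled out the $d\ZZ$-cluster tilting subcategories, whose extension groups live only in degrees divisible by $d$.

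All of these conditions are restrictive, and a basic problem is to decide which algebras in a given class satisfy them. For Nakayama algebras, Vaso determined the $d$-representation-finite ones \cite{V19}, and Herschend, Kvamme and Vaso determined those with a $d\ZZ$-cluster tilting subcategory \cite{HKV25}. Xing recently extended the latter result to higher Nakayama algebras \cite{X26}.

For monomial algebras, the problem has been approached by restricting the relations. Sand{\o}y and Thibault \cite{ST24} started the classification of $d$-hereditary monomial algebras. They solved it for truncated path algebras, and for $d\ge3$ they found all $d$-representation-finite quadratic monomial algebras. Vaso classified the radical square zero algebras with a $d$-cluster tilting or a $d\ZZ$-cluster tilting subcategory \cite{V21}, and results for truncated path algebras have been announced by Oppermann and Vaso. Haugland, Jacobsen and Schroll showed that a gentle algebra with a $d$-cluster tilting subcategory, $d\ge2$, is a radical square zero Nakayama algebra \cite{HJS22}. In each of these results, all minimal relations have the same length. In this article we allow arbitrary monomial relations.

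Our strategy comes from Kl\'asz's work on the Auslander-Gorenstein condition \cite{K25}. She analyses the first syzygies of the indecomposable injective modules over a monomial algebra, and uses a theorem of Huisgen-Zimmermann \cite{ZH91} for the higher syzygies. From a homological condition in low degrees she deduces that at most two left-maximal paths end at each vertex. This allows her to reduce the classification to Nakayama algebras. We apply this plan to the condition $\Ext^1_A(DA,A)=0=\Ext^2_A(DA,A)$. In \cite{K25} the branching vertices are removed by cutting the quiver. In the $d$-hereditary and $d\ZZ$-cluster tilting settings, we show that they cannot occur at all.

\subsection{Main results}
The first result settles the classification of $d$-hereditary monomial algebras for $d\ge 3$. We write $\Lambda_{m,l}$ for the path algebra of $1\to2\to\dots\to m$ modulo all paths of length $l\ge2$.

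\begin{theorem*}[Theorem \ref{thm:hereditary}]
Let $d\ge 3$ and let $A$ be a connected monomial algebra that is not semisimple. Then the following are equivalent:
\begin{enumerate}[\rm (i)]
\item $A$ is $d$-hereditary.
\item $A$ is $d$-representation-finite.
\item $A\cong\Lambda_{d+1,2}$, or $d$ is even and $A\cong\Lambda_{dl/2+1,\,l}$ for some $l\ge 2$.
\end{enumerate}
\end{theorem*}

The same method works without any assumption on the global dimension.

\begin{theorem*}[Theorem \ref{thm:dZ}]
Let $d\ge3$. A connected monomial algebra with a $d\ZZ$-cluster tilting subcategory is a Nakayama algebra.
\end{theorem*}

Together with \cite{HKV25}, this gives a complete list by quivers and relations, which we state in Section \ref{sec:classification}. Both theorems are false for $d=2$, since there are $2$-representation-finite monomial algebras that are not Nakayama algebras \cite[Theorem B]{ST24}. We do not treat $d=2$. Partial classifications in that case can be found in \cite{ST24} and \cite{JSV24}.

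A monomial algebra with a $d$-cluster tilting subcategory need not be a Nakayama algebra. Nevertheless, its quiver is biserial and the subcategory has at most $\dim_kA$ indecomposable objects when $d\ge3$ (Theorem \ref{thm:structure}). For acyclic quivers we can decide exactly when the subcategory exists.

\begin{theorem*}[Theorem \ref{thm:acyclic}]
Let $d\ge3$ and let $A$ be a monomial algebra whose quiver is acyclic with $n$ vertices. Then $A$ has a $d$-cluster tilting subcategory if and only if
$$\Ext^i_A(\tau_d^j(DA),A)=0\quad\text{for all } 0<i<d \text{ and } 0\le j\le n.$$
In this case the subcategory is unique.
\end{theorem*}

Criteria of this kind were known for representation-directed algebras \cite[Theorem 1]{V19} and for algebras of global dimension at most $d$ \cite{I11}. We make no assumption on the representation type or on the global dimension.

\subsection{Organisation of the paper}
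Section \ref{sec:prelim} collects the results we quote. In Section \ref{sec:structure}, we describe the modules $X$ with $\Ext^1_A(X,A)=0=\Ext^2_A(X,A)$ and apply this to the injective modules. Section \ref{sec:reduction} contains the reduction to Nakayama algebras, from which Section \ref{sec:classification} derives the two classifications. Section \ref{sec:acyclic} deals with acyclic quivers and can be read directly after Section \ref{sec:structure}.

\subsection{Notation}
Throughout, $k$ is an arbitrary field and $A=kQ/\mathcal I$ is a monomial algebra. Thus $Q$ is a finite quiver and $\mathcal I$ is an admissible ideal generated by paths. We write $J$ for the radical of $A$. Modules are finite-dimensional right modules, and subcategories are full and closed under isomorphisms, finite direct sums and summands. We put $D=\Hom_k(-,k)$, $(-)^*=\Hom_A(-,A)$ and $\nu=D\circ(-)^*$. For a vertex $x$, we have the projective $P(x)=e_xA$, the injective $I(x)=D(Ae_x)$ and the simple module $S_x$. The syzygy $\Omega$, the cosyzygy $\Omega^-$ and the transpose $\Tr$ are computed from minimal resolutions.

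\section{Preliminaries}\label{sec:prelim}

\subsection{Paths and annihilators}
A path $p$ runs from $s(p)$ to $t(p)$, and paths are composed from left to right. If $p=uw$, then $u$ is a \emph{prefix} and $w$ is a \emph{suffix} of $p$. Two paths with the same start are \emph{comparable} if one is a prefix of the other. Two paths with the same end are \emph{suffix-comparable} if one is a suffix of the other.

The paths outside $\mathcal I$ are called \emph{non-zero}, and they form a basis of $A$. A non-zero path $p$ is \emph{left-maximal} if $ap=0$ for every arrow $a$, and \emph{right-maximal} if $pa=0$ for every arrow $a$.

Let $R$ be a set of non-zero paths ending at $x$, and let $q$ be a non-zero path starting at $x$. We put
$$\rann(R)=\{z\in e_xA\mid rz=0\text{ for all }r\in R\},\qquad \lann(q)=\{z\in Ae_x\mid zq=0\}.$$
Both spaces are spanned by paths. Hence $\rann(R)=\bigoplus_w wA$, where $w$ runs through the non-zero paths in $\rann(R)$ that have no proper prefix in $\rann(R)$. The dual statement holds for $\lann(q)$.

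If $R$ is non-empty and its paths have positive length, we define
$$X(R)=\Coker\Big(P(x)\longrightarrow\bigoplus_{r\in R}P(s(r)),\quad z\mapsto (rz)_{r\in R}\Big).$$
This presentation is minimal. In particular, $X(R)$ is not projective and $\Omega^2X(R)\cong\rann(R)$. For a single path we write $X(r)=P(s(r))/rA$.

\begin{theorem}[{\cite[Theorem I]{ZH91}}]\label{thm:HZ}
For any module $M$ over a monomial algebra $A$, each indecomposable summand of $\Omega^2M$ is isomorphic to $qA$ for a path $q$ of positive length.
\end{theorem}

\subsection{Higher Auslander-Reiten theory}
Let $d\ge2$. For a subcategory $\cC$ of $\mod A$, let $\cC^\perp$ consist of the modules $Y$ with $\Ext^i_A(\cC,Y)=0$ for $0<i<d$, and define ${}^\perp\cC$ dually.

\begin{definition}
A functorially finite subcategory $\cC$ is \emph{$d$-cluster tilting} if $\cC=\cC^\perp={}^\perp\cC$. It is \emph{$d\ZZ$-cluster tilting} if, in addition, $\Ext^i_A(\cC,\cC)=0$ for all $i\notin d\ZZ$.
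\end{definition}

Such a subcategory contains $A$ and $DA$. We put $\tau_d=\tau\Omega^{d-1}$ and
\begin{align*}
\cX_m&=\{X\in\mod A\mid \Ext^i_A(X,A)=0\text{ for }1\le i\le m\},\\
\cY_m&=\{Y\in\mod A\mid \Ext^i_A(DA,Y)=0\text{ for }1\le i\le m\}.
\end{align*}
A non-projective module $X\in\cX_{m}$ has $\pdim X>m$, since $\Ext^e_A(X,A)\ne0$ whenever $e=\pdim X$ is finite.

\begin{theorem}[{\cite[Theorems 1.4.1, 1.5 and 2.3]{I07}}]\label{thm:iyama}
\leavevmode
\begin{enumerate}[\rm (a)]
\item $\tau_d$ induces a bijection from the isomorphism classes of indecomposable non-projective modules in $\cX_{d-1}$ to those of indecomposable non-injective modules in $\cY_{d-1}$.
\item For $X\in\cX_{d-1}$, $Y\in\mod A$ and $0<i<d$, we have
$$\Ext^i_A(X,Y)\cong D\Ext^{d-i}_A(Y,\tau_dX).$$
\item Every $d$-cluster tilting subcategory is closed under $\tau_d$.
\end{enumerate}
\end{theorem}

Suppose that $\gldim A\le d$, and let $\nu_d=(-\otimes^{\mathbf L}_ADA)[-d]$, an autoequivalence of $D^b(\mod A)$. The algebra $A$ is called
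\begin{itemize}
\item \emph{$d$-representation-finite} if $\add M$ is $d$-cluster tilting for some module $M$,
\item \emph{$d$-representation-infinite} if $\nu_d^{-j}(A)\in\mod A$ for all $j\ge0$,
\item \emph{$d$-hereditary} if, for every $j\in\ZZ$, the cohomology of $\nu_d^j(A)$ is concentrated in degrees divisible by $d$.
\end{itemize}
Taking $j=-1$ shows that $DA\in\cX_{d-1}$ for every $d$-hereditary algebra.

\begin{theorem}[{\cite[Theorem 3.4]{HIO14}}]\label{thm:dichotomy}
A connected algebra is $d$-hereditary if and only if it is $d$-representation-finite or $d$-representation-infinite.
\end{theorem}

We also need the following standard computation.

\begin{lemma}\label{lem:omegatau}
Let $X$ be indecomposable and non-projective, with minimal projective resolution $P_\bullet$.
\begin{enumerate}[\rm (a)]
\item $\Omega^-\tau X\cong D\im(P_0^*\to P_1^*)$.
\item If $X\in\cX_{d-1}$, then $\Ext^i_A(Y,\Omega^-\tau X)\cong\Ext_A^{i+d}(Y,\tau_dX)$ for all $Y$ and all $i\ge1$.
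\end{enumerate}
\end{lemma}

\begin{proof}
The sequence $0\to\tau X\to\nu P_1\to\nu P_0$ is a minimal injective copresentation. So $\Omega^-\tau X$ is the image of $\nu P_1\to\nu P_0$, which gives (a). If $X\in\cX_{d-1}$, then
$$0\longrightarrow\tau_dX\longrightarrow\nu P_d\longrightarrow\cdots\longrightarrow\nu P_1\longrightarrow\Omega^-\tau X\longrightarrow0$$
is exact, and (b) follows by dimension shifting.
\end{proof}

\section{The structure of monomial algebras with vanishing extensions}\label{sec:structure}

In this section we study the condition
\begin{equation}\label{E}\tag{E}
\Ext^1_A(DA,A)=0=\Ext^2_A(DA,A).
\end{equation}
It holds for $A$ if and only if it holds for $A^{op}$. For $d\ge3$, it is satisfied by $d$-hereditary algebras and by algebras with a $d$-cluster tilting subcategory. Our aim is the following result.

\begin{theorem}\label{thm:structure}
Let $d\ge3$ and let $\cC$ be a $d$-cluster tilting subcategory of $\mod A$.
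\begin{enumerate}[\rm (1)]
\item $Q$ is biserial, that is, every vertex has in-degree and out-degree at most two.
\item The top and the socle of every indecomposable module in $\cC$ have length at most two.
\item Up to isomorphism, $\cC$ contains at most $\dim_kA$ indecomposable modules.
\end{enumerate}
\end{theorem}

\subsection{The modules in $\cX_2$}
The first step is to apply Theorem \ref{thm:HZ} both to a module and to its transpose.

\begin{proposition}\label{prop:X2}
Let $X\in\cX_2$ be indecomposable and non-projective.
\begin{enumerate}[\rm (a)]
\item $\Tr X\cong Ap$ for a non-zero path $p$ of positive length.
\item $X\cong X(R)$ for a set $R$ of pairwise non-suffix-comparable paths.
\item Both $\Omega X$ and $\Omega^2X$ have a simple top.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $P_\bullet$ be a minimal projective resolution of $X$. By assumption, $P_0^*\to P_1^*\to P_2^*\to P_3^*$ is exact, so
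$$\Tr X\cong\Ker(P_2^*\to P_3^*)\cong(\Omega^2X)^*.$$
The kernel of a map between projectives is the direct sum of a second syzygy and a projective module. As $\Tr X$ is indecomposable and non-projective, Theorem \ref{thm:HZ} for $A^{op}$ gives (a).

Write $\lann(p)=\bigoplus_{r\in R}Ar$, where $R$ is a set of pairwise non-suffix-comparable paths. They have positive length, and $R\neq\emptyset$ because $Ap$ is not projective. Then $\bigoplus_{r\in R}Ae_{s(r)}\to Ae_{s(p)}$ is a minimal projective presentation of $Ap$. Applying $\Tr$ yields (b), and it shows that $\Omega X$ has a simple top.

Every non-zero summand of $\Omega^2X$ embeds into a projective module, so its $A$-dual is non-zero. Since $(\Omega^2X)^*$ is indecomposable, so is $\Omega^2X$. By Theorem \ref{thm:HZ}, it has a simple top.
\end{proof}

\begin{corollary}\label{cor:ann}
If $X(R)$ is indecomposable and lies in $\cX_2$, then there is a non-zero path $q$ of positive length such that
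$$\rann(R)=qA\qquad\text{and}\qquad\lann(q)=\sum_{r\in R}Ar.$$
\end{corollary}

\begin{proof}
The module $\rann(R)\cong\Omega^2X(R)$ has a simple top, so it is generated by one path $q$. The second equality says that $\bigoplus_rAe_{s(r)}\to Ae_{s(q)}\to Ae_{t(q)}$ is exact. The homology of this complex is $\Ext^1_A(X(R),A)=0$.
\end{proof}

Pairs of paths that generate each other's annihilators appear as \emph{perfect pairs} in the description of Gorenstein projective modules by Chen, Shen and Zhou \cite{CSZ18}. The next statement sharpens, for monomial algebras, Vaso's observation that such syzygies are indecomposable \cite[Section 3.1]{V19}.

\begin{corollary}\label{cor:chain}
Let $d\ge3$ and let $X\in\cX_{d-1}$ be indecomposable and non-projective. For $1\le i\le d-1$, the module $\Omega^iX$ is non-projective and has a simple top.
\end{corollary}

\begin{proof}
These modules are non-projective because $\pdim X\ge d$. Now apply Proposition \ref{prop:X2}(c) successively to $X,\Omega X,\dots,\Omega^{d-3}X$, which all lie in $\cX_2$.
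\end{proof}

\subsection{First syzygies of injective modules}
As in \cite[Section 4]{K25}, we now determine the top of $\Omega I(x)$. We cannot assume that $A$ is $1$-Gorenstein, so we need a formula that holds for every monomial algebra.

\begin{definition}
Let $x$ be a vertex.
\begin{enumerate}[\rm (1)]
\item An \emph{exit} of $x$ is a pair $(a,w)$ of an arrow $a$ and a non-zero path $w$ from $s(a)$ to $x$, such that $w$ does not begin with $a$, and $uw\ne0$ implies $ua\ne0$ for every path $u$.
\item An \emph{entrance} of $x$ is a pair $(w,a)$ of a non-zero path $w$ from $x$ to $t(a)$ and an arrow $a$, such that $w$ does not end with $a$, and $wu\ne0$ implies $au\neq0$ for every path $u$.
\end{enumerate}
In both cases $w$ may have length zero.
\end{definition}

\begin{lemma}\label{lem:count}
Suppose that $x$ has $\varepsilon$ exits and that $\ell$ left-maximal paths end at $x$. Then $\dim_k\top\Omega I(x)=\ell-1+\varepsilon$.
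\end{lemma}

\begin{proof}
The dimension in question is that of $\Ext^1_A(I(x),A/J)\cong\Ext^1_{A^{op}}(A/J,Ae_x)$. As a left module, $J=\bigoplus_{a\in Q_1}Aa$. So this space is the cokernel of
$$\delta\colon Ae_x\longrightarrow\bigoplus_{a\in Q_1}\Hom_{A^{op}}(Aa,Ae_x),\qquad z\mapsto(a\mapsto az)_a.$$
A homomorphism $Aa\to Ae_x$ is the same as an element of $e_{s(a)}Ae_x$ killed by $\lann(a)$. Thus the target of $\delta$ has a basis indexed by the pairs $(a,w)$, where $w$ is a non-zero path from $s(a)$ to $x$ such that $ua=0$ implies $uw=0$.

Put $N=\dim_kAe_x$. Each of the $N-1$ non-zero paths of positive length ending at $x$ forms such a pair with its first arrow. The remaining pairs are the exits. So the target has dimension $N-1+\varepsilon$.

A path $z$ is sent to the sum of the pairs $(a,az)$ with $az\ne0$. This sum is empty exactly when $z$ is left-maximal, and different paths $z$ involve disjoint sets of pairs. Therefore $\delta$ has rank $N-\ell$, and the formula follows.
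\end{proof}

\begin{corollary}\label{cor:two}
Assume \eqref{E}, and let $x$ be a vertex.
\begin{enumerate}[\rm (a)]
\item At most two left-maximal paths end at $x$. If there are two, then $x$ has no exit.
\item At most two right-maximal paths start at $x$. If there are two, then $x$ has no entrance.
\end{enumerate}
In particular, among any three non-zero paths ending at $x$, two are suffix-comparable.
\end{corollary}

\begin{proof}
We have $I(x)\in\cX_2$, so $\top\Omega I(x)$ is zero or simple by Proposition \ref{prop:X2}(c). Lemma \ref{lem:count} gives $\ell-1+\varepsilon\le1$, which is (a). Part (b) is (a) for $A^{op}$. The last claim holds because every non-zero path is a suffix of a left-maximal one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Condition \eqref{E} holds and $\cC\subseteq\cX_2$. Part (1) follows from Corollary \ref{cor:two}. An indecomposable non-projective $X\in\cC$ is of the form $X(R)$ as in Proposition \ref{prop:X2}(b), and $|R|\le2$ by Corollary \ref{cor:two}. This bounds the top, and the bound for the socle is dual. Finally, Proposition \ref{prop:X2}(a) leaves at most $\dim_kJ$ possibilities for $X$, and there are $\dim_kA/J$ indecomposable projectives.
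\end{proof}

\section{Reduction to Nakayama algebras}\label{sec:reduction}

The $d$-hereditary case and the $d\ZZ$-cluster tilting case can be handled by one argument. It uses only the following properties, in which $d$ no longer appears.

\begin{definition}
A subcategory $\cU$ of $\mod A$ is a \emph{test class} if
\begin{enumerate}[\rm (1)]
\item $\cU$ contains $A$ and $DA$, and $\cU\subseteq\cX_2\cap\cY_2$,
\item $\cU$ is closed under $\Omega^-\tau$ and under $\Omega\tau^-$.
\end{enumerate}
\end{definition}

If $\cU$ is a test class, then \eqref{E} holds and $D\cU$ is a test class for $A^{op}$.

\begin{theorem}\label{thm:reduction}
A connected monomial algebra with a test class is a Nakayama algebra.
\end{theorem}

The proof examines a vertex $v$ of in-degree two. We will see that $I(v)/S_v$ is the direct sum of two uniserial modules. The closure properties force both of them into $\cU$, whereas at most one of them can lie in $\cX_2$.

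\subsection{Vertices of in-degree two}
In this subsection we assume \eqref{E} and fix a vertex $v$ of in-degree two. By Corollary \ref{cor:two}, exactly two left-maximal paths $p_1,p_2$ end at $v$, and their last arrows are different. We call them the \emph{arms} at $v$ and put $s_i=s(p_i)$.

\begin{lemma}\label{lem:arms}
For $i=1,2$ the following hold:
\begin{enumerate}[\rm (a)]
\item Every non-zero path that ends with the last arrow of $p_i$ is a suffix of $p_i$.
\item Every non-zero path that starts at $s_i$ is comparable with $p_i$.
\item $I(v)\cong X(\{p_1,p_2\})$ and $\Omega^-\tau I(v)\cong S_{s_1}\oplus S_{s_2}$.
\item There is a non-zero path $q$ starting at $v$ such that $p_1q=0=p_2q$, and $wq\ne0$ for every proper suffix $w$ of an arm.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Such a path is a suffix of an arm, and its last arrow determines which one.

(b) Otherwise, we can write $p_i=mw$ with $w$ of positive length, and there is an arrow $b$ with $mb\ne0$ that is not the first arrow of $w$. If $uw\ne0$, then $u$ is a suffix of $m$ by (a), and so $ub\neq0$. Hence $(b,w)$ is an exit of $v$, contradicting Corollary \ref{cor:two}(a).

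(c) Let $w^\vee$, for the non-zero paths $w$ ending at $v$, be the dual basis of $I(v)$. A projective cover is
$$\pi\colon P(s_1)\oplus P(s_2)\longrightarrow I(v),\qquad (z_1,z_2)\mapsto p_1^\vee z_1-p_2^\vee z_2.$$
By (b), a path in $P(s_i)$ is either a proper prefix of $p_i$ or lies in $p_iA$. Up to sign, $\pi$ sends the proper prefixes of the two arms to pairwise different basis vectors $w^\vee$ with $w$ of positive length. It sends $p_1A\oplus p_2A$ into $ke_v^\vee$. Therefore $\Ker\pi\subseteq p_1A\oplus p_2A$.

The element $(p_1,p_2)$ lies in $\Ker\pi$ but not in $p_1J\oplus p_2J$, so it is not in the radical of $\Ker\pi$. By Proposition \ref{prop:X2}(c), $\Ker\pi$ has a simple top. Hence it is generated by $(p_1,p_2)$, which proves the first isomorphism.

Lemma \ref{lem:omegatau}(a) now gives $\Omega^-\tau I(v)\cong D(Ap_1\oplus Ap_2)$. As $p_i$ is left-maximal, $Ap_i=kp_i$, and its dual is $S_{s_i}$.

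(d) Apply Corollary \ref{cor:ann} to $R=\{p_1,p_2\}$. A proper suffix of an arm does not lie in $Ap_1+Ap_2=\lann(q)$.
\end{proof}

\begin{lemma}\label{lem:notboth}
The modules $X(p_1)$ and $X(p_2)$ do not both lie in $\cX_2$.
\end{lemma}

\begin{proof}
Suppose they do. They have simple tops, so Corollary \ref{cor:ann} provides paths $y_i$ with $\rann(p_i)=y_iA$ and $\lann(y_i)=Ap_i$. Both $y_1$ and $y_2$ are prefixes of the path $q$ from Lemma \ref{lem:arms}(d). We may assume that $y_1$ is a prefix of $y_2$. Then $p_1y_2=0$, so $p_1\in Ap_2$. This is impossible, since the arms end with different arrows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:reduction}}
The remaining work is contained in the next lemma. For Nakayama algebras, the use of $\Omega^-\tau$ to produce simple modules in a $d\ZZ$-cluster tilting subcategory goes back to \cite{HKV25}.

\begin{lemma}\label{lem:both}
Let $\cU$ be a test class, and let $p$ be an arm at a vertex $v$ of in-degree two. Then $X(p)\in\cU$.
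\end{lemma}

\begin{proof}
Let $s=s(p)$ and let $m$ be the length of $p$. For $0\le i\le m$, let $r_i$ be the prefix of $p$ of length $i$. By Lemma \ref{lem:arms}(b), for $i\ge1$ the module $X(r_i)$ is uniserial with basis $r_0,\dots,r_{i-1}$. Since $I(v)\in\cU$, Lemma \ref{lem:arms}(c) shows that $S_s\in\cU$.

\smallskip
\textbf{Step 1.} \emph{There is an index $1\le j\le m$ such that $r_j$ is left-maximal and $X(r_j)\in\cU$.}

If $s$ is a source, take $j=1$ and note that $X(r_1)\cong S_s$.

Otherwise, $DS_s$ is a non-projective $A^{op}$-module with syzygy $\bigoplus_{t(a)=s}Aa$. As $S_s\in\cY_2$, Proposition \ref{prop:X2}(c) for $A^{op}$ shows that exactly one arrow $a$ ends at $s$. It follows that $\tau^-S_s\cong P(s(a))/aA$, and so
$$aA\cong\Omega\tau^-S_s\in\cU.$$
We have $ap=0$ because $p$ is left-maximal. Let $j\ge1$ be minimal with $ar_j=0$. By Lemma \ref{lem:arms}(b), $\rann(a)=r_jA$, and thus $X(r_j)\cong aA\in\cU$. The path $r_j$ is left-maximal because $a$ is the only arrow ending at $s$.

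\smallskip
\textbf{Step 2.} \emph{Let $1\le i<m$. If $r_i$ is left-maximal and $X(r_i)\in\cU$, then $X(r_{i+1})$ is injective.}

Write $p=r_iw$ and $x=t(r_i)$. By Corollary \ref{cor:ann}, there is a path $y$ with
$$\rann(r_i)=yA\qquad\text{and}\qquad\lann(y)=Ar_i.$$
Let $q$ be as in Lemma \ref{lem:arms}(d). Then $wq\ne0$ and $r_iwq=0$, so $y$ is a prefix of $wq$. It is not a prefix of $w$, since $r_iw\ne0$. Hence $w$ is a prefix of $y$.

Let $u$ be a non-zero path ending at $x$. We claim that $uw\ne0$. If $uw=0$, then $uy=0$, so $r_i$ is a suffix of $u$. Left-maximality gives $u=r_i$, and then $uw=p\ne0$, a contradiction.

As $w$ has positive length, Lemma \ref{lem:arms}(a) now shows that $uw$ is a suffix of $p$. So $u$ is a suffix of $r_i$. We conclude that $\dim_kI(x)=i+1$. The module $X(r_{i+1})$ has socle $S_x$ and dimension $i+1$, so it is isomorphic to $I(x)$.

\smallskip
All paths $r_i$ with $i\ge j$ are left-maximal, and $\cU$ contains the injective modules. By induction, $X(r_i)\in\cU$ for $j\le i\le m$. The case $i=m$ is the assertion.
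\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reduction}]
By Corollary \ref{cor:two}, every vertex has in-degree at most two. If some vertex had in-degree two, then Lemma \ref{lem:both} would give $X(p_1),X(p_2)\in\cU\subseteq\cX_2$, contradicting Lemma \ref{lem:notboth}. So all in-degrees are at most one. The same argument for $A^{op}$ and $D\cU$ bounds the out-degrees by one. Being connected, $Q$ is a linearly oriented line or an oriented cycle.
\end{proof}

\section{Classification results for monomial algebras}\label{sec:classification}

We now construct test classes in the two situations of interest and combine Theorem \ref{thm:reduction} with the known results on Nakayama algebras. In this section, $A$ is connected and not semisimple, and $d\ge3$.

\subsection{The $d$-hereditary case}
Only the vanishing-of-$\Ext$ condition of \cite{ST24} is needed to reach the class of Nakayama algebras.

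\begin{proposition}\label{prop:vanishing}
If $\gldim A\le d$ and $\Ext^i_A(DA,A)=0$ for $0<i<d$, then $A$ is a Nakayama algebra.
\end{proposition}

\begin{proof}
We show that $\cU=\add(A\oplus DA)$ is a test class. It is contained in $\cX_2\cap\cY_2$ because $d\ge3$. The operation $\Omega^-\tau$ vanishes on projective modules. If $I$ is an indecomposable non-projective injective module, then Lemma \ref{lem:omegatau}(b) gives
$$\Ext^1_A(-,\Omega^-\tau I)\cong\Ext^{d+1}_A(-,\tau_dI)=0,$$
so $\Omega^-\tau I$ is injective. Closure under $\Omega\tau^-$ is dual. Now apply Theorem \ref{thm:reduction}.
\end{proof}

\begin{theorem}\label{thm:hereditary}
The following are equivalent:
\begin{enumerate}[\rm (i)]
\item $A$ is $d$-hereditary.
\item $A$ is $d$-representation-finite.
\item $A\cong\Lambda_{d+1,2}$, or $d$ is even and $A\cong\Lambda_{dl/2+1,\,l}$ for some $l\ge 2$.
\end{enumerate}
In particular, no monomial algebra is $d$-representation-infinite for $d\ge3$.
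\end{theorem}

\begin{proof}
By Theorem \ref{thm:dichotomy}, (ii) implies (i). Assume (i). Then $A$ is a Nakayama algebra by Proposition \ref{prop:vanishing}, so it has only finitely many indecomposable modules.

Suppose that $A$ is $d$-representation-infinite, and let $P$ be indecomposable projective. Then $\nu_d^{-i}P\cong\nu_d^{-j}P$ for some $0\le i<j$. Hence $\nu_dP\cong\nu_d^{-(j-i-1)}P$ is a module. This is false, since $\nu_dP=(\nu P)[-d]$. So (ii) holds by Theorem \ref{thm:dichotomy}.

Under (ii), $A$ is thus a Nakayama algebra. Its global dimension is exactly $d$, because $DA$ is a non-projective module in $\cX_{d-1}$. By \cite[Theorem 3]{V19}, a Nakayama algebra of finite global dimension $g$ is $g$-representation-finite if and only if it is some $\Lambda_{m,l}$ with $l=2$ or $l\mid m-1$, and in this case $g=2(m-1)/l$. This shows that (ii) and (iii) are equivalent.

For the last claim, a connected factor of a $d$-representation-infinite monomial algebra would be $d$-hereditary and not semisimple. We have just excluded this.
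\end{proof}

\subsection{The $d\ZZ$-cluster tilting case}
Given two linear Nakayama algebras, their \emph{gluing} is obtained by identifying the sink of the first with the source of the second, and adding the path of length two through this vertex as a relation. The \emph{self-gluing} of a linear Nakayama algebra is defined in the same way, using its own sink and source.

\begin{theorem}\label{thm:dZ}
If $A$ has a $d\ZZ$-cluster tilting subcategory, then $A$ is a Nakayama algebra. Consequently, $A$ has such a subcategory if and only if it is one of the following:
\begin{enumerate}[\rm (1)]
\item an iterated gluing of one or more of the algebras in Theorem \ref{thm:hereditary}(iii),
\item the self-gluing of an algebra from (1),
\item a self-injective Nakayama algebra of Loewy length $2$ or $d+2$ whose number of simple modules is divisible by $d$.
\end{enumerate}
The subcategory is unique unless $A$ is self-injective, in which case there are exactly $d$ of them.
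\end{theorem}

\begin{proof}
Let $\cC$ be $d\ZZ$-cluster tilting. It contains $A$ and $DA$, and it lies in $\cX_2\cap\cY_2$. Let $X\in\cC$ be indecomposable and non-projective. Then $\tau_dX\in\cC$, so for $0<i<d$ Lemma \ref{lem:omegatau}(b) gives
$$\Ext^i_A(\cC,\Omega^-\tau X)\cong\Ext^{i+d}_A(\cC,\tau_dX)=0.$$
Hence $\Omega^-\tau X\in\cC$. Dually, $\cC$ is closed under $\Omega\tau^-$ (see also \cite[Proposition 2.4]{HKV25}). So $\cC$ is a test class, and $A$ is a Nakayama algebra by Theorem \ref{thm:reduction}. For Nakayama algebras, the list (1)--(3) and the number of subcategories are the main result of \cite{HKV25}.
\end{proof}

\section{Cluster tilting for acyclic monomial algebras}\label{sec:acyclic}

In this last section we drop the $d\ZZ$ condition. We assume that $d\ge3$ and that $Q$ is acyclic with $n$ vertices. We write $x<y$ if $Q$ contains a path of positive length from $x$ to $y$, which may be zero in $A$.

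\begin{theorem}\label{thm:acyclic}
The following are equivalent:
\begin{enumerate}[\rm (i)]
\item $\mod A$ has a $d$-cluster tilting subcategory.
\item $\tau_d^j(DA)\in\cX_{d-1}$ for $0\le j\le n$.
\end{enumerate}
In this case, $\cM=\add\bigoplus_{j=0}^n\tau_d^j(DA)$ is the only $d$-cluster tilting subcategory.
\end{theorem}

Acyclicity cannot be omitted. The algebra $k[t]/(t^2)$ satisfies (ii), but it has no $d$-cluster tilting subcategory.

\subsection{Preparatory lemmas}
The main point is that $\tau_d$ moves the modules in $\cX_{d-1}$ strictly forward along the quiver. This replaces the directedness of the module category used in \cite{V19}.

\begin{lemma}\label{lem:forward}
Assume \eqref{E}. Let $X\in\cX_2$ be indecomposable and non-projective, and let $\top\Omega^2X\cong S_z$. If $\Ext^1_A(S_y,X)\ne0$, then $y<z$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:X2} and Corollary \ref{cor:two}, we have $X\cong X(R)$, where $R$ consists of one path or of two paths that are not suffix-comparable. Let $x$ be their end vertex, and let $q$ be the path from Corollary \ref{cor:ann}. It runs from $x$ to $z$.

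Let $V$ be the set of vertices $u$ for which $u<z$ fails, and put $e=\sum_{u\in V}e_u$. The set $V$ contains $z$ and is closed under successors, so $Xe$ is a submodule of $X$. Fix $y\in V$. We must show that $\Ext^1_A(S_y,X)=0$. The module $\rad P(y)$ is supported in $V$, so $\Ext^1_A(S_y,X/Xe)=0$. It therefore suffices to prove that $\Ext^1_A(S_y,Xe)=0$.

Call a non-zero path \emph{crossing} if its last arrow starts outside $V$ and ends in $V$. For $u\notin V$, we have $P(u)e=\bigoplus_wwA$, where $w$ runs through the crossing paths starting at $u$. Two different crossing paths with the same start are never comparable.

\smallskip
\textbf{Claim.} \emph{Let $c$ be a crossing path such that $cA$ is uniserial. If $\Ext^1_A(S_y,cA)\ne0$, then $s(c)$ has an entrance of the form $(cu,a)$.}

Since $\rad P(y)=\bigoplus_{s(a)=y}aA$, the extension group is the cokernel of the natural map
$$cAe_y\longrightarrow\bigoplus_{s(a)=y}\Hom_A(aA,cA).$$
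The target has a basis consisting of the maps $a\mapsto cu$, where $cu$ is a non-zero path ending at $t(a)$ such that $au'=0$ implies $cuu'=0$. Suppose that $cu$ ends with $a$. The last arrow of $c$ starts outside $V$, so $u$ has positive length, and $cu=pa$ for a path $p\in cAe_y$. As $cA$ is uniserial, $pb=0$ for all arrows $b\ne a$. So this basis element is the image of $p$. If the cokernel is non-zero, then for some basis element the path $cu$ does not end with $a$. This gives the required entrance.

\smallskip
We now decompose $Xe$. The paths in $R$ avoid $V$, and $q$ is crossing. So a crossing path starting at $s(r)$, for $r\in R$, is either not comparable with $r$, or equals $rw$ for a crossing path $w$ starting at $x$. Multiplying the presentation of $X(R)$ by $e$, we see that $Xe$ is a direct sum of modules of the following two types.

\smallskip
\textbf{Type 1:} $cA$, where $c$ is a crossing path starting at $s(r)$ and not comparable with $r$, for some $r\in R$.

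By Corollary \ref{cor:two}(b), exactly two right-maximal paths start at $s(r)$, and $s(r)$ has no entrance. Only one of these two paths extends $c$, so $cA$ is uniserial. The Claim gives $\Ext^1_A(S_y,cA)=0$.

\smallskip
\textbf{Type 2:} $N_w=\big(\bigoplus_{r\in R}rwA\big)/(rw)_{r\in R}A$, where $w$ is a crossing path starting at $x$.

This module is zero unless $R=\{r_1,r_2\}$ and $r_1w\ne0\ne r_2w$, so assume this. Then $w\ne q$, and hence $w$ and $q$ are not comparable. As in Type 1, it follows that $wA$ is uniserial. The modules $r_1wA$ and $r_2wA$ are quotients of $wA$. After renumbering, we may therefore assume that $r_1wu\ne0$ implies $r_2wu\neq0$ for every path $u$. Then $(r_1w,r_2w)A$ projects isomorphically onto $r_2wA$, and so $N_w\cong r_1wA$.

If $\Ext^1_A(S_y,N_w)\ne0$, the Claim provides an entrance $(r_1wu,a)$. Then $a$, $r_1wu$ and $r_2wu$ are non-zero paths ending at $t(a)$, and no two of them are suffix-comparable. This contradicts Corollary \ref{cor:two}.

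\smallskip
Thus $\Ext^1_A(S_y,-)$ vanishes on every summand of $Xe$.
\end{proof}

\begin{lemma}\label{lem:terminates}
Assume \eqref{E}. Let $W$ be an indecomposable module with $\tau_d^jW\in\cX_{d-1}$ for $0\le j\le n$. Then $\tau_d^jW$ is an indecomposable projective module for some $0\le j\le n$.
\end{lemma}

\begin{proof}
Suppose not. By Corollary \ref{cor:chain} and induction, the modules $W_j=\tau_d^jW$ are indecomposable and non-projective for $0\le j\le n$, and there are vertices $z_j$ and $x_j$ with
$$\top\Omega^2W_j\cong S_{z_j}\qquad\text{and}\qquad\top\Omega^{d-1}W_j\cong S_{x_j}.$$
The terms of degrees $2,\dots,d-1$ in the minimal projective resolution of $W_j$ are indecomposable, and the maps between them are non-zero. Hence $z_j\le x_j$.

The minimal injective copresentation of $W_{j+1}=\tau\Omega^{d-1}W_j$ has $I(x_j)$ as its term of degree one. So $\Ext^1_A(S_{x_j},W_{j+1})\ne0$. For $j<n$, Lemma \ref{lem:forward} yields $x_j<z_{j+1}\le x_{j+1}$. We obtain $x_0<x_1<\dots<x_n$, which is impossible in an acyclic quiver with $n$ vertices.
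\end{proof}

\subsection{Proof of Theorem \ref{thm:acyclic}}
With Lemma \ref{lem:terminates} available, we can follow the orbit arguments of \cite{I11} and \cite{V19}.

\begin{proof}[Proof of Theorem \ref{thm:acyclic}]
A $d$-cluster tilting subcategory $\cC$ contains $DA$, is closed under $\tau_d$ and lies in $\cX_{d-1}$. So (i) implies (ii), and $\cM\subseteq\cC$. If $\cM$ is $d$-cluster tilting, then $\cC\subseteq\cM^\perp=\cM$, which gives uniqueness. It remains to show that $\cM$ is $d$-cluster tilting if (ii) holds.

Assume (ii). Then \eqref{E} holds and $\cM\subseteq\cX_{d-1}$. By Lemma \ref{lem:terminates}, the $\tau_d$-orbit of each indecomposable injective module reaches an indecomposable projective module after at most $n$ steps. In particular, $\tau_d^{n+1}\cM=0$, and $\cM$ is the additive closure of $DA$ and $\tau_d\cM$. By Theorem \ref{thm:iyama}(a), different injectives reach different projectives. Counting shows that every indecomposable projective is reached, so $A\in\cM$.

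For $X,Y\in\cM$ and $0<i<d$, two applications of Theorem \ref{thm:iyama}(b) give
$$\Ext^i_A(X,Y)\cong D\Ext_A^{d-i}(Y,\tau_dX)\cong\Ext^i_A(\tau_dX,\tau_dY).$$
Iterating, we obtain $\Ext^i_A(X,Y)=0$. Theorem \ref{thm:iyama}(b) also gives $\cM^\perp={}^\perp(\tau_d\cM)$, and the right-hand side equals ${}^\perp\cM$ because $DA$ is injective. Thus
$$\cM\subseteq\cM^\perp={}^\perp\cM.$$

Let $W\in{}^\perp\cM$ be indecomposable. Since $A\in\cM$, we have $W\in\cX_{d-1}$, and Theorem \ref{thm:iyama}(b) shows that $\tau_dW\in\cM^\perp={}^\perp\cM$. By induction, all $\tau_d^jW$ lie in $\cX_{d-1}$. By Lemma \ref{lem:terminates}, some $\tau_d^jW$ is an indecomposable projective module. It is therefore isomorphic to $\tau_d^hI$ for some indecomposable injective module $I$ and some $h\ge0$.

We cancel $\tau_d$ using Theorem \ref{thm:iyama}(a). The case $j>h$ would give $I\cong\tau_d^{j-h}W$, which is impossible because $I$ is injective. Hence $j\le h$ and $W\cong\tau_d^{h-j}I\in\cM$. So $\cM=\cM^\perp={}^\perp\cM$. Finally, $\cM$ is functorially finite because it has an additive generator.
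\end{proof}

\begin{remark}\label{rem:check}
Condition (ii) can be tested on paths. Let $X\cong X(R_1)$ be indecomposable, and let $R_{i+1}$ be the minimal set of paths generating $\rann(R_i)$. By Corollary \ref{cor:chain}, $X\in\cX_{d-1}$ forces $R_2,\dots,R_{d-1}$ to be singletons and $R_d$ to be non-empty. When this is so, the sets $R_1,\dots,R_d$ give the first $d$ differentials of the minimal projective resolution of $X$. Then $X\in\cX_{d-1}$ if and only if $R_i$ generates the common left annihilator of $R_{i+1}$ for $1\le i<d$. In that case, $\tau_dX$ is the kernel of the map $\bigoplus_{r\in R_d}I(t(r))\to I(x)$ induced by $R_d$, where $x$ is the common start of the paths in $R_d$.
\end{remark}

\begin{example}
Let $Q$ be the union of the two lines
$$1\to2\to3\to4\to5\to6\to7\qquad\text{and}\qquad 8\to9\to10\to5,$$
and write $\pa{x}{y}$ for the path from $x$ to $y$. Let $\mathcal I$ be generated by
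$$\pa14,\quad \pa25,\quad \pa36,\quad \pa57,\quad \pa8{10},\quad \pa95,\quad \pa{10}6.$$
This algebra is neither quadratic nor truncated. It has four indecomposable non-projective injective modules. For $d=3$, Remark \ref{rem:check} produces the following data.
$$\begin{array}{c|ccc|c}
X&R_1&R_2&R_3&\tau_3X\\ \hline
I(1)&\pa12&\pa24&\pa45&P(10)\\
I(2)&\pa13&\pa34&\pa46&P(5)\\
I(5)&\pa35,\ \ \pa{10}5&\pa56&\pa67&P(7)\\
I(8)&\pa89&\pa9{10}&\pa{10}5&P(3)
\end{array}$$
In every row, $R_1$ and $R_2$ generate the left annihilators of $R_2$ and $R_3$, respectively. So $DA\in\cX_2$ and $\tau_3(DA)$ is projective. By Theorem \ref{thm:acyclic}, $\add(A\oplus DA)$ is the unique $3$-cluster tilting subcategory. Since vertex $5$ has in-degree two, Theorem \ref{thm:dZ} shows that it is not $3\ZZ$-cluster tilting.
\end{example}

\end{document}
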